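\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{exmp}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\uc}{\operatorname{uc}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\EXP}{\textup{\textsf{EXPSPACE}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{{\vdash}}
\newcommand{\rb}{{\dashv}}
\newcommand{\bu}{{\bullet}}
\newcommand{\ov}[1]{\overline{#1}}

\title{The Complexity of Union-Freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A regular language is union-free if it has a regular expression using only
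concatenation and star, and its union-complexity is the least number of
union-free languages whose union it is. Both notions are known to be
effective, but their computational complexity has remained open. In this
article we show that union-freeness is \EXP-complete for deterministic
automata, nondeterministic automata and regular expressions, already over two
letters. We also show that the union-complexity of an $n$-state deterministic
automaton can be computed in exponential space, and that approximating it
within a factor of $2^{n^{1-\epsilon}}$ is \EXP-hard.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A regular expression is \emph{union-free} if it is built from letters and the
empty word by concatenation and star. A language is union-free if some such
expression denotes it. Every regular language $L$ is a finite union of
union-free languages, and the least number needed is its
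\emph{union-complexity} (or \emph{union width}) $\uc(L)$. The equational theory
of union-free languages was studied by Crvenkovi\'c, Dolinka and
\'Esik~\cite{CDE}. Nagy characterized them by automata with a unique cycle-free
accepting path from each state~\cite{Nagy06}, and their state complexity was
examined in~\cite{JM,BD}.

The basic algorithmic problems are to recognize union-free languages and to
compute $\uc(L)$. Decidability of the first is a case of Hashiguchi's
representation theorem~\cite{Hash}, and Afonin and Golomazov proved that
$\uc(L)$ is computable~\cite{AG}. In a survey ten years later, Nagy pointed out
that no simple algorithm for the union-complexity was known~\cite{Nagy19}. To
our knowledge the complexity of neither problem has been determined. We will
prove the following.

\begin{MainThm}[Union-freeness]\label{thm:A}
Deciding whether a regular language is union-free is \EXP-complete, whether the
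language is given by a deterministic automaton, a nondeterministic automaton or
a regular expression. In each case two letters suffice for hardness.
\end{MainThm}

\begin{MainThm}[Union-complexity]\label{thm:B}
Let $L$ be given by a deterministic automaton with $n$ states.
\begin{enumerate}
\item The number $\uc(L)$ can be computed in exponential space.
\item Deciding whether $\uc(L)\leq k$ is \EXP-complete, both for each fixed
$k\geq 1$ and when $k$ is part of the input.
\item For each fixed $0<\epsilon<1$, it is \EXP-hard to distinguish the case
$\uc(L)=1$ from the case $\uc(L)>2^{n^{1-\epsilon}}$.
\end{enumerate}
Three letters suffice for the lower bounds.
\end{MainThm}

By the space hierarchy theorem, these results rule out polynomial-space
algorithms unconditionally. The gap in (3) is close to the largest possible,
since $\uc(L)<3^n$ over three letters. We also deduce that removing the unions
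from an expression, when this is possible at all, can raise its length from $n$
to $2^{n^{c}}$ for some constant $c>0$.

The upper bounds come from viewing a union-free subset of $L$ as a path in a
graph whose vertices are sets of states. Erasing a loop from such a path can
only enlarge the subset, so simple paths suffice. Loop erasure is the operation
behind the cover by simple paths of McCammond, Rhodes and Steinberg, who also
derive union-free expressions from automata with unique simple
paths~\cite[\S\S2.7, 3.2]{MRS}. The graph itself is a variant of the universal
automaton of $L$; see~\cite{Conway,LS}.

The lower bounds rest on the fact that the loops at a set of states must
satisfy the constraints of all those states at once. A small automaton can
therefore force one star in any union-free expression for its language to
respect an intersection of many regular languages. We use this intersection to
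detect errors in the history of a Turing machine, following the method of Meyer
and Stockmeyer~\cite{MS} and its version with intersection due to
F\"urer~\cite{Furer}. A different decomposition problem for deterministic
automata, concerning intersections of smaller automata, was recently shown to
be \EXP-complete in~\cite{DOSSW}; we do not use that result.

\section{Union-free languages and simple paths}\label{sec:paths}

This section establishes the upper bounds. Throughout the article,
deterministic automata are complete, the state reached from $q$ by reading $u$
is written $qu$, and the same notation is used for sets of states and sets of
words. The empty word is $\eps$. Union-free languages are nonempty by
definition, and we put $\uc(\emptyset)=0$. Hardness refers to polynomial-time
many-one reductions.

\subsection{Products of letters and monoids}

We begin with a well-known description of the union-free languages;
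cf.~\cite{AG,Nagy06}. By a \emph{monoid} of words we mean a submonoid of the
free monoid $A^*$.

\begin{Lemma}[Normal form]\label{lem:normal}
Every regular language is a finite union of union-free languages. A language is
union-free if and only if it is a finite product $P_1\cdots P_m$ in which each
factor is a single letter or a regular monoid.
\end{Lemma}

\begin{proof}
The first assertion follows by induction on a regular expression, using the
distributive law and the identity
\[(L_1\cup\cdots\cup L_k)^*=(L_1^*\cdots L_k^*)^*.\]
Together with this identity, it shows that the star of any regular language is
union-free. In particular a regular monoid $S=S^*$ is union-free, and hence so
is any product of the stated form. Conversely, a union-free expression is a
concatenation of letters, copies of $\eps$ and starred expressions.
\end{proof}

\begin{Def}[Base]
The \emph{base} of a product as in Lemma~\ref{lem:normal} is the word obtained
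by deleting the monoid factors.
\end{Def}

The base is the shortest word of the product. Thus a union-free language that
contains $\eps$ is a product of monoids only.

\subsection{The subset graph}

Fix a deterministic automaton over $A$ with state set $Q$, initial state $I$,
set of final states $F$ and language $L$.

\begin{Def}[Stabilizers]
The \emph{stabilizer} of $X\subseteq Q$ is the regular monoid
$\St(X)=\{u\in A^*\mid Xu\subseteq X\}$.
\end{Def}

\begin{Def}[Subset graph]
The \emph{subset graph} has the nonempty subsets of $Q$ as vertices. For
$e\in A\cup\{\eps\}$ it has an edge from $X$ to $Y$ labeled $e$ whenever
$Xe\subseteq Y$. A path
\[\pi\colon X_0\xrightarrow{e_1}X_1\xrightarrow{e_2}\cdots\xrightarrow{e_m}X_m\]
is \emph{accepting} if $X_0=\{I\}$ and $X_m\subseteq F$, and it is
\emph{simple} if its vertices are distinct. Its \emph{language} is
\[L(\pi)=\St(X_0)\,e_1\,\St(X_1)\cdots e_m\,\St(X_m).\]
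\end{Def}

The language $L(\pi)$ is union-free by Lemma~\ref{lem:normal}, and its words
map $X_0$ into $X_m$. So $L(\pi)\subseteq L$ whenever $\pi$ is accepting.

\begin{exmp}
The minimal automaton of $a^*b^*$ has two final states, the initial state $1$
and the state $2=1b$. The paths through singletons give the decomposition
$a^*\cup a^*bb^*$. The single path $\{1\}\xrightarrow{\eps}\{1,2\}$ has
language $a^*b^*$.
\end{exmp}

The next lemma shows that simple paths account for all union-free subsets
of $L$.

\begin{Lemma}[Erasing loops]\label{lem:erase}
Let $P=P_1\cdots P_m\subseteq L$ be a product of letters and monoids. Then
$P\subseteq L(\pi)$ for a simple accepting path $\pi$ whose vertices are among
the sets $X_j=IP_1\cdots P_j$, $0\leq j\leq m$. The number of edges of $\pi$
labeled by letters is at most the length of the base of $P$.
\end{Lemma}

\begin{proof}
If $P_j$ is a letter $a$, there is an edge $X_{j-1}\xrightarrow{a}X_j$. If
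$P_j$ is a monoid, then $X_{j-1}\subseteq X_j$ and $X_jP_j=X_j$. So there is an
edge $X_{j-1}\xrightarrow{\eps}X_j$, and $P_j\subseteq\St(X_j)$. These edges
form an accepting path whose language contains $P$.

Suppose that a path $Y_0\xrightarrow{e_1}Y_1\xrightarrow{e_2}\cdots$ has
$Y_i=Y_j$ with $i<j$. Every word of $\St(Y_i)e_{i+1}\cdots e_j\St(Y_j)$ maps
$Y_i$ into $Y_j=Y_i$, and so belongs to $\St(Y_i)$. Deleting the portion of the
path between these two visits therefore yields a path whose language contains
the old one. We repeat this until the path is simple.
\end{proof}

\begin{Cor}[Counting components]\label{cor:count}
The number $\uc(L)$ is the least number of simple accepting paths whose
languages cover $L$. Moreover, $\uc(L)\leq\sum_{m<|Q|}|A|^m$.
\end{Cor}

\begin{proof}
The first assertion is immediate from Lemmas~\ref{lem:normal}
and~\ref{lem:erase}. For the second, apply Lemma~\ref{lem:erase} to a single
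word of $L$, regarded as a product of letters. The resulting simple path visits
only singletons, so it has fewer than $|Q|$ edges and is determined by the word
it spells.
\end{proof}

\subsection{Upper bounds}

We use the standard fact that inclusion between the languages of two
nondeterministic automata can be tested in space polynomial in their sizes.

\begin{Prop}[Deterministic automata]\label{prop:dfa}
The union-complexity of the language of a deterministic automaton can be
computed in exponential space.
\end{Prop}

\begin{proof}
Let $n=|Q|$. A simple path $\pi$ has at most $2^n$ vertices. Each $\St(X)$ is
accepted by an automaton with at most $2^n$ states, which remembers $Xu$ after
reading $u$. Hence $L(\pi)$ is accepted by a nondeterministic automaton with at
most $4^n$ states. By Corollary~\ref{cor:count}, only families of at most
$n|A|^n$ simple accepting paths need to be considered. We enumerate them in
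order of size and test whether their languages cover $L$. Each family, and each
test, needs only exponential space.
\end{proof}

For a nondeterministic automaton, determinizing first would cost another
exponential. This can be avoided for union-freeness, because the base is then
short.

\begin{Prop}[Nondeterministic automata]\label{prop:nfa}
Whether a nondeterministic automaton or a regular expression defines a
union-free language can be decided in exponential space.
\end{Prop}

\begin{proof}
We may assume that $L\neq\emptyset$ is given by an automaton with $n$ states
and no $\eps$-transitions. Let $\varphi\colon A^*\to M$ be the morphism onto
its monoid of Boolean transition matrices, so that $|M|\leq 2^{n^2}$. Then $L$
is accepted by a deterministic automaton with state set $M$, on which $a$ acts
as right multiplication by $\varphi(a)$. We work in the subset graph of this
automaton.

If $L$ is union-free, its base is its shortest word and so has length less
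than $n$. By Lemma~\ref{lem:erase}, $L=L(\pi)$ for a simple accepting path
$\pi$ with fewer than $n$ edges labeled by letters. Each remaining edge
strictly increases a subset of $M$, so $\pi$ has at most $n|M|$ vertices.
Furthermore,
\[\St(X)=\varphi^{-1}(\{s\in M\mid Xs\subseteq X\})\]
is accepted by an automaton with $|M|$ states. It therefore suffices to
enumerate the accepting paths $\pi$ with at most $n|M|$ vertices, and to test
$L\subseteq L(\pi)$ using an automaton for $L(\pi)$ with at most $n|M|^2$
states.
\end{proof}

\section{Unavoidable factors}\label{sec:factors}

In this section we prepare the problem from which we reduce. It asks whether
every word of one regular language has a factor in an intersection of several
others. We keep track of the treewidth of the automata in order to convert them
into short regular expressions later. The \emph{treewidth} of an automaton
means that of its underlying undirected graph.

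\begin{Def}[Factor systems]\label{def:system}
A \emph{factor system} consists of deterministic automata
$\mathscr K_0,\mathscr K_1,\ldots,\mathscr K_r$, $r\geq1$, over an alphabet
$\Sigma$. We require that none of them accepts $\eps$ and that, for $i\geq 1$,
no transition of $\mathscr K_i$ enters its initial state. We write $R$ for the
language of $\mathscr K_0$, write $K_i$ for the language of $\mathscr K_i$ when
$i\geq1$, and put $K=K_1\cap\cdots\cap K_r$. The system is \emph{positive} if
every word of $R$ has a factor in $K$, and \emph{negative} otherwise.
\end{Def}

\begin{Prop}[Encoding computations]\label{prop:tm}
Let $T$ be a deterministic one-tape Turing machine that stays within the first
$2^n$ cells on inputs of length $n$. From a nonempty input $\xi$ one can
construct in polynomial time a factor system that is negative if and only if
$T$ accepts $\xi$. The treewidth of its automata is bounded independently of
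$\xi$.
\end{Prop}

\begin{proof}
Let $n=|\xi|$ and $r=n+1$. Let $p_1,\ldots,p_r$ be the first $r$ primes, which
are bounded by a polynomial in $n$, and put $N=p_1\cdots p_r>2^n$.

We write configurations as words of length $N-1$ over the usual alphabet
$\Gamma_0$ of tape symbols and pairs consisting of a state and a tape symbol. A
halting configuration is taken to be its own successor. Let
$\Gamma=\Gamma_0\cup\{\#\}$, where $\#$ borders a configuration on both sides.
There is a function $\delta\colon\Gamma^3\to\Gamma_0$, depending only on $T$,
such that a cell containing $y$ with neighbors $x$ and $z$ contains
$\delta(x,y,z)$ one step later.

Let $\Gamma_+\subseteq\Gamma_0$ consist of the pairs with an accepting state,
let $\square$ be the blank, and let $C$ consist of the first $n$ symbols of the
initial configuration. Put
\[R_0=\#\,C\,\square^*\,\#\,\Gamma^*\,\Gamma_+\,\Gamma^*\,\#.\]
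A word of $R_0$ is a sequence of \emph{rows}, that is, words over $\Gamma_0$
delimited by consecutive occurrences of $\#$. We define $t=r+2$ languages of
\emph{errors}:
\begin{itemize}
\item for $1\leq j\leq r$, the language $E_j$ consists of the words $\#u\#$
with $u\in\Gamma_0^*$ and $p_j\nmid |u|+1$;
\item $E_{r+1}$ consists of the words $u\in\Gamma_0^+$ with $N\mid |u|$;
\item $E_{r+2}$ consists of the words $xyzuy'$ with $x,z\in\Gamma$,
$y,y'\in\Gamma_0$ and $u\in\Gamma^*$ such that $zu$ contains exactly one $\#$,
$N\mid |zuy'|$, and $y'\neq\delta(x,y,z)$.
\end{itemize}

A word $w\in R_0$ has no factor in $E_1\cup\cdots\cup E_{r+1}$ if and only if
all its rows have length $N-1$. Assume that this is so. Two symbols in
consecutive rows are then at distance less than $2N$, so their distance is a
multiple of $N$ exactly when they occupy the same column. Hence $w$ has no
factor in $E_{r+2}$ if and only if each row after the first is obtained from
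the preceding row by applying $\delta$. Since the first row is the initial
configuration and some later row contains a symbol of $\Gamma_+$, we conclude
that
\begin{equation}\label{eq:history}
T\text{ accepts }\xi\iff\text{some word of $R_0$ has no factor in
$E_1\cup\cdots\cup E_t$.}
\end{equation}

Next we write $E_j=E_{j,1}\cap\cdots\cap E_{j,r}$. For $j\leq r$ take
$E_{j,i}=E_j$, and for $j>r$ obtain $E_{j,i}$ by replacing $N$ with $p_i$ in
the definition of $E_j$. Each $E_{j,i}$ is accepted by the product of a
deterministic automaton of bounded size with a counter for the length modulo a
single prime.

It remains to eliminate the union over $j$. We do so by letting the position at
which a factor starts select the type of error. Let
$\Sigma=\Gamma\cup\{c_1,\ldots,c_t\}$, and define a morphism
$\sigma\colon\Gamma^*\to\Sigma^*$ by $\sigma(y)=c_1\cdots c_ty$. Put
$R=\sigma(R_0)$. Let $K_i$ consist of the words that begin with some $c_j$ and
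that belong to $E_{j,i}$ once all of $c_1,\ldots,c_t$ are erased. Then $K$
consists of the words that begin with some $c_j$ and belong to $E_j$ after the
same erasure. Since errors are nonempty words, $\sigma(w)$ has a factor in $K$
if and only if $w$ has a factor in some $E_j$. By~\eqref{eq:history}, the
system is negative if and only if $T$ accepts $\xi$.

Finally we describe the automata. For $i\geq1$, the automaton $\mathscr K_i$
consists of a new initial state, a rejecting sink, and disjoint copies of the
automata for $E_{1,i},\ldots,E_{t,i}$ with loops labeled $c_1,\ldots,c_t$ added
at every state. The initial state moves to the start of the $j$th copy on
$c_j$, and to the sink on $\Gamma$. Apart from the added loops, each copy
consists of cyclically arranged layers of bounded size, with transitions only
between consecutive layers. So $\mathscr K_i$ has bounded treewidth.

The language $R_0$ is accepted by a path reading $\#C$ together with a bounded
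number of further states. We obtain $\mathscr K_0$ by replacing each state with
a path reading $c_1\cdots c_t$ and adding a rejecting sink. After the deletion
of boundedly many states, its underlying graph is a disjoint union of paths, so
it too has bounded treewidth.
\end{proof}

By padding, there is a machine $T$ as in Proposition~\ref{prop:tm} whose
language is \EXP-complete. As \EXP\ is closed under complement, we have the
following.

\begin{Cor}\label{cor:hard}
Deciding whether a factor system is positive is \EXP-hard, even for automata of
bounded treewidth.
\end{Cor}

\section{The automaton of a factor system}\label{sec:construction}

In this section we associate to a factor system a deterministic automaton whose
language is union-free exactly when the system is positive. Fix a factor
system, and let $\mathscr K_i$ have state set $Q_i$, initial state $\iota_i$
and set of final states $F_i$. We assume that the sets $Q_i$ are disjoint.

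\subsection{The construction}

We use the alphabets
\[B=\Sigma\cup\{\bu,\lb\}\qquad\text{and}\qquad
A=B\cup\{\rb,s_1,\ldots,s_r\},\]
in which all the added letters are new. For a nonempty word $v=x_1\cdots x_m$
over $\Sigma$, put $\ov v=x_1\bu x_2\bu\cdots\bu x_m$. For
$V\subseteq\Sigma^+$, put $\ov V=\{\ov v\mid v\in V\}$.

\begin{Def}[The automaton $\mathscr D$]\label{def:D}
The automaton $\mathscr D$ has five special states $I$, $\mathsf f$,
$\mathsf l$, $\top$ and $\bot$, of which $I$ is initial. It also has two states
$q^-$ and $q^+$ for each $q\in Q_0\cup\cdots\cup Q_r$. Its transitions are as
follows, where $x\in\Sigma$ and $1\leq i\leq r$.
\begin{enumerate}
\item $I\lb=\iota_0^-$ and $Is_i=\iota_i^-$.
\item For every $q$, we have $q^-x=(qx)^+$ and $q^+\bu=q^-$.
\item For $q\in Q_0$, we have $q^+\lb=\mathsf l$ and $q^+s_i=\bot$. If
$q\in F_0$, then also $q^+\rb=\mathsf f$.
\item $\mathsf f\lb=\mathsf l$ and $\mathsf fx=\bot$.
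\item The letters of $B$ fix $\mathsf l$, and all other letters send it to
$\bot$.
\item Every letter fixes $\bot$.
\item Every transition not listed above leads to $\top$. In particular, every
letter fixes $\top$.
\end{enumerate}
Writing $Y^-$ and $Y^+$ for the two copies of a set $Y$ of states, we take as
final states the elements of
\[F=\{I,\top,\mathsf f,\mathsf l\}\cup Q_0^-\cup Q_0^+\cup
\bigcup_{i=1}^r\bigl(\{\iota_i^-\}\cup F_i^+\bigr).\]
The language of $\mathscr D$ is denoted $L$.
\end{Def}

Thus $\mathscr D$ simulates $\mathscr K_0$ after an initial letter $\lb$, and
it simulates $\mathscr K_i$ after an initial letter $s_i$. In particular, $L$
contains $\eps$, each $s_i$, and the word $\lb\ov w\rb$ for each $w\in R$. The
transitions into $\bot$ will restrict the ways in which $\lb\ov w\rb$ can be
distributed over a product of monoids.

\subsection{Forcing a factor}

We first show that a union-free subset of $L$ containing these few words must
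locate a factor of $w$ in $K$.

\begin{Def}[Test sets]
For $w\in R$, the \emph{test set} of $w$ is the subset
\[Z_w=\{\eps,s_1,\ldots,s_r,\lb\ov w\rb\}\]
of $L$.
\end{Def}

\begin{Lemma}[Forcing]\label{lem:force}
Let $w\in R$. If there are monoids $S_1,\ldots,S_m$ with
$Z_w\subseteq S_1\cdots S_m\subseteq L$, then $w$ has a factor in $K$.
\end{Lemma}

\begin{proof}
Put $W=\lb\ov w\rb$, so that $IW=\mathsf f$, and write $W=W_1\cdots W_m$ with
$W_j\in S_j$. Let $W_a$ and $W_b$ be the first and the last nonempty pieces.
Since the $S_j$ are monoids, we may repeat or omit any pieces without leaving
$L$. We make three observations.

First, $a\neq b$. Otherwise $WW\in L$, whereas $IWW=\mathsf fW=\bot$ by (4)
and (5) of Definition~\ref{def:D}.

Second, $W_a$ does not end with a letter of $\Sigma$. Otherwise $IW_a\in Q_0^+$.
Since $W_a\in\lb B^*$, it follows from (3) and (5) that $IW_aW_a=\mathsf l$.
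The word $W_{a+1}\cdots W_m$ contains $\rb$, so it sends $\mathsf l$ to $\bot$.
This contradicts $W_aW_aW_{a+1}\cdots W_m\in L$.

Third, $W_b$ does not begin with a letter of $\Sigma$. Otherwise
$IWW_b=\mathsf fW_b=\bot$ by (4), whereas $WW_b\in L$.

By the first and third observations, $W_b$ begins with $\bu$ or $\rb$, so the
prefix $W_1\cdots W_{b-1}$ ends with a letter of $\Sigma$. Let $e$ be the least
index such that $W_1\cdots W_e$ ends with a letter of $\Sigma$. Then $a<e<b$ by
the second observation, and $W_1\cdots W_{e-1}$ ends with $\lb$ or $\bu$.
Consequently $W_e=\ov v$ for a nonempty factor $v$ of $w$, and
$IW_1\cdots W_e\in Q_0^+$.

We claim that $v\in K_i$ for each $i\geq1$. The letter $s_i$ belongs to
$S_1\cdots S_m$, and hence to some $S_j$. If $j\geq e$, then
$W_1\cdots W_es_i\in L$, which is impossible because $s_i$ sends $Q_0^+$ to
$\bot$. Therefore $j<e$, and so $s_i\ov v\in S_jS_e\subseteq L$. This word
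leads to the state $(\iota_iv)^+$, which is final only if $v\in K_i$.
\end{proof}

\subsection{Five stars}

We now prove the converse by exhibiting $L$ as a product of monoids.

\begin{Lemma}[Five stars]\label{lem:five}
If the system is positive, then $L=G_1^*G_2^*G_3^*G_4^*G_5^*$, where
\begin{gather*}
G_1=\{u\in A^*\mid Iu=\top\},\qquad
G_2=\lb(\Sigma\bu)^*\cup\bigcup_{i=1}^r s_i\bigl(\{\eps\}\cup\ov{K_i}\bigr),\\
G_3=\ov K,\qquad G_4=(\bu\Sigma)^*\rb,\qquad G_5=\lb B^*.
\end{gather*}
In particular, $L$ is union-free.
\end{Lemma}

\begin{proof}
Define an increasing chain of sets of states by
\begin{gather*}
X_1=\{I,\top\},\qquad
X_2=X_1\cup Q_0^-\cup\bigcup_{i=1}^r\bigl(\{\iota_i^-\}\cup F_i^+\bigr),\\
X_3=X_2\cup Q_0^+,\qquad X_4=X_3\cup\{\mathsf f\},\qquad
X_5=X_4\cup\{\mathsf l\}=F.
\end{gather*}
To see that the product is contained in $L$, it suffices to check that
$G_j\subseteq\St(X_j)$ for each $j$. Note that $\top$ belongs to every $X_j$
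and is fixed by every word.
\begin{itemize}
\item A word of $G_1$ sends $X_1$ to $\top$.
\item A word of $G_2$ sends $I$ into $X_2$. Its first letter sends every other
state of $X_2$ to $\top$.
\item Let $v\in K$. Then $\ov v$ sends $Q_0^-$ into $Q_0^+$. For each $i\geq1$
it sends $\iota_i^-$ into $F_i^+$, because $v\in K_i$. Its first letter sends
every other state of $X_3$ to $\top$.
\item A word of $G_4$ sends each state of the form $q^+$ to $\mathsf f$ or
$\top$. Its first letter sends every other state of $X_4$ to $\top$.
\item The letter $\lb$ sends $X_5$ into the set
$Q_0^-\cup Q_0^+\cup\{\mathsf l,\top\}$. This subset of $X_5$ is invariant
under the letters of $B$.
\end{itemize}

For the reverse inclusion, let $u\in L$ and consider the state $Iu$. If it is
$I$, then $u=\eps$, and if it is $\top$, then $u\in G_1$. If it is $\iota_i^-$
or lies in $F_i^+$ with $i\geq1$, then $u\in G_2$; here we use that no
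transition of $\mathscr K_i$ enters $\iota_i$. If it lies in
$Q_0^-\cup Q_0^+$, then $u\in G_5$.

If $Iu=\mathsf f$, then $u=\lb\ov w\rb$ with $w\in R$. As the system is
positive, $w$ has a factor $v\in K$, which is nonempty. Cutting $u$ on either
side of the corresponding occurrence of $\ov v$ shows that $u\in G_2G_3G_4$.

Finally, suppose that $Iu=\mathsf l$. If the run enters $\mathsf l$ from
$Q_0^+$, then $u\in G_5$. Otherwise it enters from $\mathsf f$, and
$u\in G_2G_3G_4G_5$ by the previous case.

The languages $G_j$ are regular, so the last assertion follows from
Lemma~\ref{lem:normal}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section we reduce the size of the alphabet, pass from automata to
expressions, and complete the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}.

\subsection{Two letters}

Enumerate the alphabet $A$ as $a_1,a_2,\ldots$, and let
$h\colon A^*\to\{0,1\}^*$ be the injective morphism given by $h(a_j)=0^j1$. Put
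$L'=h(L)$. A deterministic automaton for $L'$ is obtained from $\mathscr D$ in
polynomial time by attaching to each state a path that counts zeros.

\begin{Prop}[Dichotomy]\label{prop:binary}
If the factor system is positive, then $L'$ is union-free. If it is negative,
then there is a set $Z\subseteq L'$ of $r+2$ words that is contained in no
union-free subset of $L'$. In particular, $L'$ is then not union-free.
\end{Prop}

\begin{proof}
The first assertion follows by applying $h$ to a union-free expression for $L$,
which exists by Lemma~\ref{lem:five}.

Suppose that the system is negative. Choose $w\in R$ with no factor in $K$, and
put $Z=h(Z_w)$. Assume that $Z\subseteq P\subseteq L'$ with $P$ union-free.
Since $\eps\in Z$, we have $P=S_1'\cdots S_m'$ for monoids $S_j'$. Each $S_j'$
is contained in $P$, and hence in $h(A^*)$. Thus $S_j'=h(S_j)$ for the monoid
$S_j=h^{-1}(S_j')$. Injectivity of $h$ gives
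$Z_w\subseteq S_1\cdots S_m\subseteq L$, contradicting Lemma~\ref{lem:force}.
\end{proof}

\subsection{Regular expressions}

Converting an automaton into an expression can take exponential time in
general. The following lemma is essentially due to Gruber and
Holzer~\cite{GH}. We include a proof because we need a bound on the running
time as well as on the length.

\begin{Lemma}[Bounded treewidth]\label{lem:tw}
For fixed $k$, an automaton of treewidth at most $k$ can be converted into an
equivalent regular expression in polynomial time.
\end{Lemma}

\begin{proof}
For a set $Y$ of states, we construct expressions $E_Y(p,q)$ for the labels of
the nonempty paths from $p$ to $q$ whose intermediate states lie in $Y$. When
$Y=\emptyset$, these are lists of letters.

Otherwise, by the usual separator property of graphs of treewidth at most $k$,
there is a set $C\subseteq Y$ with $|C|\leq k+1$ such that every connected
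component $Y_j$ of the graph induced on $Y\setminus C$ has at most $|Y|/2$
states. We find $C$ by exhaustive search. We can take $E_{Y\setminus C}(p,q)$
to be the union of $E_\emptyset(p,q)$ and the $E_{Y_j}(p,q)$. We then add the
states of $C$ one at a time, using
\[E_{U\cup\{s\}}(p,q)=E_U(p,q)\cup E_U(p,s)E_U(s,s)^*E_U(s,q).\]
If $\lambda(Y)$ is the greatest length of an expression $E_Y(p,q)$, this gives
\[\lambda(Y)\leq\gamma\Bigl(\lambda(\emptyset)+\sum_j\lambda(Y_j)\Bigr)\]
for a constant $\gamma\geq1$ depending only on $k$. By induction,
$\lambda(Y)\leq2\gamma\lambda(\emptyset)|Y|^{1+\log_2(2\gamma)}$ for nonempty
$Y$. Only linearly many sets $Y$ arise in the recursion, so it runs in
polynomial time. Taking $Y$ to be the set of all states yields the required
expression.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Membership in \EXP\ is Proposition~\ref{prop:nfa}. Hardness for deterministic
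automata over two letters, and hence for nondeterministic ones, follows from
Corollary~\ref{cor:hard} and Proposition~\ref{prop:binary}.

For regular expressions, observe that $\mathscr D$ is obtained from the
disjoint union of the $\mathscr K_i$ by splitting each state in two and adding
five states. If the $\mathscr K_i$ have bounded treewidth, then so does
$\mathscr D$. Lemma~\ref{lem:tw} provides an expression for $L$ in polynomial
time, and applying $h$ to it gives an expression for $L'$.
\end{proof}

As a consequence, unions can make an expression much shorter even when they are
not needed.

\begin{Cor}[The cost of removing unions]
There is a constant $c>0$ with the following property. For infinitely many $n$,
some union-free language over $\{0,1\}$ has a regular expression of length at
most $n$, but no union-free expression of length at most $2^{n^c}$.
\end{Cor}

\begin{proof}
By the space hierarchy theorem, we can choose the machine $T$ of
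Proposition~\ref{prop:tm} so that its language cannot be decided in space
$2^{m/2}$ on inputs of length $m$. For some $d$ and all large $m$, our
reduction turns an input of length $m$ into an expression for $L'$ of length at
most $m^d$. Suppose that the assertion fails for $c=1/(2d)$. For large $m$, we
can then decide whether $L'$ is union-free by comparing it with all union-free
expressions of length at most $2^{\sqrt m}$. This decides the language of $T$
in space $2^{O(\sqrt m)}$, a contradiction.
\end{proof}

\subsection{Union-complexity}

We now add a third letter $\$$ and use it as a separator. The key observation
is the following. If the number of occurrences of $\$$ is bounded on a product
of letters and monoids, then no word of any monoid factor contains $\$$. So all
the words of the product contain the same number of occurrences of $\$$, and
these come from the letter factors.

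\begin{Lemma}[Amplification]\label{lem:amplify}
Let $\ell\geq1$. If the factor system is positive, then $\uc((L'\$)^\ell)=1$.
If it is negative, then $\uc((L'\$)^\ell)\geq\exp(\ell/(r+2))$.
\end{Lemma}

\begin{proof}
The first assertion is clear from Proposition~\ref{prop:binary}. For the
second, take the set $Z$ provided by that proposition and put $z=|Z|=r+2$.

Let $P$ be a union-free subset of $(L'\$)^\ell$. By the observation above,
$P=P_1\$P_2\$\cdots P_\ell\$$, where each $P_j$ is a union-free language over
$\{0,1\}$. Since the $P_j$ are nonempty and $P\subseteq(L'\$)^\ell$, each $P_j$
is contained in $L'$. It therefore omits a word of $Z$. Hence $P$ contains at
most $(z-1)^\ell$ of the $z^\ell$ words of $(Z\$)^\ell$. To cover them all, we
need at least $(z/(z-1))^\ell\geq\exp(\ell/z)$ such subsets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Part (1) is Proposition~\ref{prop:dfa}, which also gives the upper bounds
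in (2).

For hardness in (2), fix $k\geq1$ and consider
$L''=L'\cup\{\$^j\mid 1\leq j<k\}$. By the observation above, a union-free
subset of $L''$ that contains $\$^j$ has exactly $j$ occurrences of $\$$ in
every word, and so equals $\{\$^j\}$. All other union-free subsets of $L''$ are
contained in $L'$. Thus $\uc(L'')=\uc(L')+k-1$, which is at most $k$ if and
only if $L'$ is union-free.

For (3), let $d$ be the number of states of our deterministic automaton for
$L'$, and put $z=r+2$ and $\ell=(3dz)^{\lceil1/\epsilon\rceil}$. The language
$(L'\$)^\ell$ is accepted by a deterministic automaton with
$n=\ell d+2\leq3\ell d$ states, which can be constructed in polynomial time.
Since $\ell^\epsilon\geq3dz$, we have
\[\ell/z\geq3d\,\ell^{1-\epsilon}\geq(3\ell d)^{1-\epsilon}\geq n^{1-\epsilon}.\]
By Lemma~\ref{lem:amplify}, the union-complexity of $(L'\$)^\ell$ is $1$ if the
system is positive and exceeds $2^{n^{1-\epsilon}}$ if it is negative.
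Corollary~\ref{cor:hard} completes the proof.
\end{proof}

\begin{Rmk}[A remaining case]
Theorem~\ref{thm:B} is stated for deterministic automata. For nondeterministic
automata and $k\geq2$, our results show that deciding $\uc(L)\leq k$ is
\EXP-hard and, after determinizing, solvable in doubly exponential space. We do
not know its exact complexity. The proof of Proposition~\ref{prop:nfa} does not
carry over, because with two or more components the bases need not be shortest
words of $L$.
\end{Rmk}

\end{document}
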